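\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\CC}{\mathbb C}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\hU}{\widehat{\mathcal U}}
\newcommand{\hV}{\widehat{\mathcal V}}
\newcommand{\tP}{\widetilde P}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\tr}{tr}

\title{Exponential instability of the staircase algorithm and a provably accurate randomized reduction of singular matrix pencils}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
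The standard tool for extracting the regular part of a singular matrix pencil is the staircase algorithm. We prove that it is exponentially unstable as a rule, and not only on special examples. For every pencil with two distinct eigenvalues and a right minimal index $d$, and for all but a small fraction of the expansion points, it amplifies some perturbation of the data by a factor exponential in $d$, even when it is told the correct rank decisions. This instability can be avoided. We give a randomized algorithm of nearly cubic cost that determines the normal rank, the minimal reducing subspaces and the regular part of a noisy pencil. Its error amplification is polynomial in the dimension and in the reciprocals of two quantities: the distance of the singular blocks to pencils with an eigenvalue, and a pseudospectral level of the regular part. The eigenvalues need not be simple or separated. For Gaussian singular pencils with minimal index proportional to the size $n$, the staircase algorithm requires data with $\Omega(n)$ correct digits, while $O(\log n)$ digits suffice for the new method.

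\medskip\noindent
{\bf Keywords:} singular pencil, staircase algorithm, reducing subspace, normal rank, randomized numerical method, random matrices.

\noindent{\bf MSC:} 65F15, 15A22, 15A21, 68W20, 15B52.
\end{abstract}

\section{Introduction}

This work concerns the extraction of the regular part of a singular pencil $A-\lambda B$, $A,B\in\CC^{n\times n}$, from inexact data. Singular means that the \emph{normal rank} $r=\max_\lambda{\rm rank}(A-\lambda B)$ is less than $n$. The \emph{eigenvalues} are the points of the Riemann sphere at which the rank falls below $r$. They belong to the regular part, a square pencil that is obtained by deflating the right and left minimal reducing subspaces.

Van Dooren's staircase algorithm~\cite{VD79}, on which GUPTRI~\cite{DK93} is built, finds these subspaces through a sequence of rank decisions. The decisions are known to deteriorate in practice. This experience motivated the randomized methods of Hochstenbach, Mehl, and Plestenjak~\cite{HMP19,HMP23}, which replace the singular pencil by a regular one. Kressner and Plestenjak~\cite{KP} proved that, when the normal rank is known, these methods are unlikely to worsen the condition of a simple eigenvalue by much, relative to the weak condition number of Lotz and Noferini~\cite{LN}. They leave the determination of the normal rank outside their analysis.

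Two basic questions remain. Is the failure of the staircase algorithm an exception, perhaps caused by an ill-conditioned problem, or is it the rule? And can a method of comparable cost provably deliver the normal rank, the reducing subspaces and the whole regular part from noisy data? We answer both.

First, the failure is the rule (Theorem~\ref{thm:stair}). Take \emph{any} pencil whose largest right minimal index is $d$ and which has two eigenvalues at chordal distance $\chi_0>0$. For all expansion points outside a set of measure $\delta$, a suitable perturbation of size $\eps$ causes an error of order $\eps\,e^{\delta\chi_0 d}$ in the computed reducing subspace, until the error saturates. No choice of tolerance helps. Drawing a new random expansion point in every step still leaves an amplification exponential in $\sqrt d$.

Second, the problem itself is benign (Theorem~\ref{thm:alg}). We give an algorithm that receives only the noisy pencil, the noise level $\eps$ and a failure probability. It finds the normal rank and computes the reducing subspaces with error ${\rm poly}(n,\log\frac1\eps)\,\eps/\theta$, and the regular part with error ${\rm poly}(n,\log\frac1\eps)\,\eps/\theta^2$. Here $1/\theta$ is a condition number that does not involve the minimal indices. It is moderate whenever the singular blocks are not close to acquiring an eigenvalue and the pseudospectrum of the regular part has small area (Proposition~\ref{prop:theta}). The cost is cubic in $n$ up to a logarithmic factor.

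The two results give an exponential separation on random singular pencils (Example~\ref{ex:gauss}). Both concern exact arithmetic on perturbed data, so that the algorithms are compared in the same model.

\paragraph{Related work}
Examples on which staircase algorithms fail were given by Paige~\cite{Paige} and Boley~\cite{Boley}, among others. Edelman and Ma~\cite{EM} explained such failures by a small angle between two subspaces in the space of pencils and applied this to particular examples. The related sensitivity of Krylov subspaces is studied in~\cite{CGK}. We are not aware of an earlier lower bound valid for every pencil with two distinct eigenvalues. Perturbation bounds for reducing subspaces in terms of a Sylvester operator are due to Demmel and K{\aa}gstr\"om~\cite{DK87}. Random projections of singular pencils were introduced in~\cite{HMP23}. It is observed there that, for exact data, eigenvectors of a rank-completed pencil span the minimal reducing subspaces. A recent account of randomized methods for singular pencils is~\cite[Sec.~14.4]{EKN}. Our analysis borrows two further ideas: bounding a sum over eigenvalues by a limiting area, as in~\cite{BKMS}, and the determinant argument of online row sampling~\cite{CMP}.

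\paragraph{Outline}
Section~\ref{sec:prelim} introduces the condition number $1/\theta$ and bounds it. Section~\ref{sec:stair} proves the instability of the staircase algorithm. The randomized method is presented in Section~\ref{sec:method} and analyzed in Section~\ref{sec:analysis}. Section~\ref{sec:examples} compares the two algorithms on examples.

\section{Preliminaries}\label{sec:prelim}

\subsection{Reducing subspaces}

We write a pencil as $P(z)=z_0A-z_1B$, where the unit vector $z\in\CC^2$ represents the point $\lambda=z_1/z_0$ of the Riemann sphere. Put
\[
[z,a]=z_0a_1-z_1a_0,\qquad \chi(z,a)=|[z,a]|,\qquad z^\perp=(-\bar z_1,\bar z_0).
\]
Then $\chi$ is the chordal distance. The uniform probability measure $\nu$ on the sphere gives mass $t^2$ to a disc of chordal radius $t$. A \emph{form} is a homogeneous polynomial in $z$. Norms are spectral norms, $\|P\|=\max_z\|P(z)\|$, and $\sigma_1\ge\sigma_2\ge\cdots$ are singular values. The orthogonal projector onto a subspace $\cU$ is $\Pi_\cU$, and
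\[
\gap(\cU,\hU)=\|(I-\Pi_{\hU})\Pi_\cU\|.
\]
For subspaces of equal dimension this equals $\|\Pi_\cU-\Pi_{\hU}\|$.

Throughout, $P$ is an $n\times n$ pencil with $\|P\|\le1$ and normal rank $r=n-k$, where $1\le r<n$. Its Kronecker canonical form~\cite{Gan} consists of $k$ right singular blocks $L_{m_i}$ of size $m_i\times(m_i+1)$, a regular part, and $k$ left singular blocks. Let $M$ and $N$ be the sums of the right and left minimal indices. There are unitary $Q,Z$ such that
\begin{equation}\label{eq:guptri}
Q^*PZ=\begin{bmatrix}P_R&*&*\\0&R&*\\0&0&P_L\end{bmatrix},
\end{equation}
where $R$ is square and regular, $P_R$ is $M\times(M+k)$, $P_L$ is $(N+k)\times N$, and $P_R(z)$, $P_L(z)$ have full rank for all $z$; see~\cite{VD83,DK93}. The first $M+k$ columns of $Z$ span the \emph{minimal reducing subspace} $\cU$. The first $M$ columns of $Q$ span $\cV=A\cU+B\cU$. The corresponding subspaces $\cU_L,\cV_L$ of the pencil $z_0A^*-z_1B^*$ are spanned by the last $N+k$ columns of $Q$ and the last $N$ columns of $Z$. We set
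\[
\rho=\min_z\min\{\sigma_M(P_R(z)),\ \sigma_N(P_L(z))\}\in(0,1],
\]
where the smallest singular value of an empty block is $1$. Thus $\rho$ measures how far the singular blocks are from having an eigenvalue.

\subsection{Perturbation theory for reducing subspaces}

Let $\Pi(z)$ be the orthogonal projector onto the $k$-dimensional space $\cU\cap\ker P(z)$. This space is all of $\ker P(z)$ unless $z$ is an eigenvalue. The null vectors at $z$ are determined by noisy data to the extent that $\sigma_r(P(z))$ is large, which suggests the following definition:
\begin{equation}\label{eq:theta}
g_w(z)=\sigma_r(P(z))\,\|\Pi(z)w\|,\qquad
\theta_R=\min_{w\in\cU,\ \|w\|=1}\int g_w\,d\nu .
\end{equation}
Define $\theta_L$ in the same way for $z_0A^*-z_1B^*$, and let $\theta=\min\{\theta_R,\theta_L\}$.

We will use one elementary fact twice. Let $\Pi_X$ project onto the $k$ trailing right singular vectors of $X\in\CC^{n\times n}$, and let $\Pi'$ be any orthogonal projector of rank $k$. Since $\|Xx\|\ge\sigma_r(X)\|(I-\Pi_X)x\|$ for all $x$,
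\begin{equation}\label{eq:wedin}
\sigma_r(X)\,\|\Pi_X-\Pi'\|\le\|X\Pi'\| .
\end{equation}

\begin{proposition}\label{prop:pert}
Suppose that $(P+E)(z)$ maps $\hU$ into $\hV$ for all $z$, and that $\dim\hU-\dim\hV\ge k$. Then $\theta_R\gap(\cU,\hU)\le\|E\|$. Moreover, $\theta\le\rho$.
\end{proposition}

\begin{proof}
For each $z$, the matrix $(P+E)(z)$ annihilates a $k$-dimensional subspace of $\hU$. By~\eqref{eq:wedin}, every unit vector $w\perp\hU$ satisfies $g_w(z)\le\|E\|$. As $\Pi(z)=\Pi(z)\Pi_\cU$, integration gives $\theta_R\|\Pi_\cU w\|\le\|E\|$. This is the first claim.

For the second, let $y$ be a unit vector and $a$ a point. The pencil $E(z)=-(a^*z)\,yy^*P_R(a)$ has norm $\|y^*P_R(a)\|$. The row $y^*(P_R+E)(z)$ vanishes at $a$, so it equals $[z,a]v^*$ for some $v$. Hence a hyperplane of $\cU$ orthogonal to $v$ is mapped into $\cV\cap y^\perp$. The gap is $1$, so $\theta_R\le\|y^*P_R(a)\|$. Minimize over $y$ and $a$, and argue likewise on the left.
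\end{proof}

Thus $1/\theta$ bounds the condition number of the reducing subspaces. The next result shows when it is moderate.

\begin{proposition}\label{prop:theta}
Let $0<t\le1$. If $\nu\{z:\sigma_{\min}(R(z))<t\}\le\rho^2/4$, then $\theta\ge\rho^4t/36$.
\end{proposition}

\begin{proof}
Regard $\Pi=\Pi(z)$ as an operator on $\cU$, and put $W=P_R(z)$ and $W'=P_R(z^\perp)$. We claim that
\begin{equation}\label{eq:resolution}
I_\cU=\int\Pi\,\big(I+W'^*(WW^*)^{-1}W'\big)\,d\nu .
\end{equation}
For $s=|s|e^{i\varphi}\in\CC$, let $z_s=z\cos|s|+e^{i\varphi}z^\perp\sin|s|$. The map $z\mapsto z_s$ is a right translation of the group $SU(2)$ of matrices $[z\ z^\perp]$, so it preserves the uniform measure on the unit sphere of $\CC^2$. To first order, $z_s=z+sz^\perp$ and $z_s^\perp=z^\perp-\bar sz$. With $\bar\partial=\partial/\partial\bar s$ at $s=0$, we therefore have $\bar\partial W=0$, $\bar\partial W^*=W'^*$ and $\bar\partial W'=-W$. Since $\Pi=I-W^*(WW^*)^{-1}W$,
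\[
\bar\partial\big(W^*(WW^*)^{-1}W'\big)=\Pi\,W'^*(WW^*)^{-1}W'-(I-\Pi).
\]
The left side has mean zero by invariance, which proves~\eqref{eq:resolution}. For a unit vector $w\in\cU$ it follows that $1\le(1+\rho^{-2})\int\|\Pi w\|\,d\nu$, so $\int\|\Pi w\|\,d\nu\ge\rho^2/2$.

Next, restrict the first block column of~\eqref{eq:guptri} to $(\ker P_R(z))^\perp$ and compress the last block row to the range of $P_L(z)$. The result is an $r\times r$ block triangular matrix of norm at most $1$. If such a matrix has two diagonal blocks $T_1,T_2$, its inverse has norm at most $3\|T_1^{-1}\|\|T_2^{-1}\|$. Using this twice gives $\sigma_r(P(z))\ge\rho^2\sigma_{\min}(R(z))/9$. Consequently $\int g_w\,d\nu\ge(\rho^2t/9)(\rho^2/2-\rho^2/4)$. The left side is treated in the same way.
\end{proof}

Both ingredients are natural for eigenvalue computations. Noise of size $\rho$ makes the number of eigenvalues ambiguous. Every point with $\sigma_{\min}(R(z))<t$ is an eigenvalue of a pencil within distance $t$ that has the same singular blocks. For instance, if the Jordan blocks of $R$ have size at most $p$, then $\sigma_{\min}(R(z))\ge\gamma\min_\mu\chi(z,\mu)^p$ for some $\gamma\in(0,1]$, where $\mu$ runs over the eigenvalues. One can then take $t=\gamma(\rho^2/4n)^{p/2}$.

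\section{The staircase algorithm}\label{sec:stair}

\subsection{Description}

Let $d=\max_im_i\ge1$, and let $\zeta_1,\dots,\zeta_{d+1}$ be \emph{expansion points} that are not eigenvalues of $P$. The classical algorithm uses a single point, usually $0$ or $\infty$. In step $j$, the algorithm considers the part $P_j$ of its input that has not yet been deflated. It selects the $c_j$ trailing right singular vectors of $P_j(\zeta_j)$. It then selects the $r_j$ leading left singular vectors of the restriction of $P_j(\zeta_j^\perp)$ to those vectors. The selected vectors are deflated, and the entries that obstruct the deflation are discarded.

The integers $c_j,r_j$ are the rank decisions. We grant the algorithm the correct ones,
\[
c_j=\#\{i:m_i\ge j-1\},\qquad r_j=\#\{i:m_i\ge j\}.
\]
With any others, the classical algorithm reports a Kronecker structure different from that of $P$. The selected right vectors span the output $\hU$.

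Suppose that, for an input $\tP=z_0\widetilde A-z_1\widetilde B$, the kernels and ranges met so far have exactly the dimensions $c_j$ and $r_j$. Then the spans of the selected vectors are
\begin{equation}\label{eq:wong}
\cU_j=\{x:\tP(\zeta_j)x\in\cV_{j-1}\},\qquad \cV_j=\widetilde A\,\cU_j+\widetilde B\,\cU_j,\qquad \cV_0=\{0\}.
\end{equation}
Our argument uses only this property. It therefore also covers variants that use other rank-revealing factorizations, such as~\cite{BVD}.

The spaces~\eqref{eq:wong} are explicit for a block $L_m$. Let $\mathcal P_m$ denote the scalar forms of degree $m$. Up to equivalence, $L_m(\zeta)$ is the transpose of multiplication by $[\,\cdot\,,\zeta]$ from $\mathcal P_{m-1}$ to $\mathcal P_m$, and its null vector is evaluation at $\zeta$. Put $p_j(z)=\prod_{i\le j}[z,\zeta_i]$. By induction, $\cU_j$ is the annihilator of $p_j\mathcal P_{m-j}$ and $\cV_j$ is the annihilator of $p_j\mathcal P_{m-1-j}$. In particular,
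\begin{equation}\label{eq:dims}
\dim\cU_j=\min\{j,m+1\},\qquad\dim\cV_j=\min\{j,m\}.
\end{equation}

\subsection{Exponential instability}

For an $m\times(m+1)$ matrix $X$, let $\cof X$ be the vector of its signed maximal minors. It satisfies $X\cof X=0$ and $\|\cof X\|^2=\det(XX^*)$.

Fix a Kronecker form of $P$. Let $\cU^-\subset\cU$ and $\cV^-\subset\cV$ belong to all right singular blocks except for one block $L_d$. Let $L$ be the compression of $P$ to the orthogonal complements of $\cU^-$ in $\cU$ and of $\cV^-$ in $\cV$. Then $L$ is equivalent to $L_d$ and $\sigma_d(L(z))\ge\rho$. Put
\[
x(z)=\cof L(z),\qquad p=p_{d+1},\qquad \Phi(z)=\|x(z)\|/|p(z)|.
\]
Note that $x$ does not depend on the expansion points.

\begin{proposition}\label{prop:amp}
For every eigenvalue $\mu$ of $P$ and every $\eps>0$, there is a pencil $E$ with $\|E\|=\eps$ such that the output of the staircase algorithm on $P+E$ satisfies, for all points $z$,
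\[
\gap(\cU,\hU)\ge\min\Big\{\frac\rho3,\ \eps\Big(\frac{\Phi(\mu)}{2\Phi(z)}-\frac{\sqrt2}{\rho}\Big)\Big\}.
\]
\end{proposition}

\begin{proof}
\emph{The perturbation.} The regular part of the Kronecker form provides $x_0\notin\cU$ and $y_0\notin\cV$ with $P(z)x_0=[z,\mu]y_0$. Let $\cU^+=\cU+\CC x_0$ and $\cV^+=\cV+\CC y_0$. In orthonormal bases adapted to $\cU^-\subset\cU\subset\cU^+$ and $\cV^-\subset\cV\subset\cV^+$,
\[
P=\begin{bmatrix}P_-&*&*&*\\0&L&b&*\\0&0&\ell&*\\0&0&0&P_+\end{bmatrix}.
\]
Here $\ell(z)$ is a nonzero multiple of $[z,\mu]$, and every $P_+(\zeta_j)$ is injective. Put $u=x(\mu)/\|x(\mu)\|$. Let $E$ have the single nonzero block $t[z,\mu^\perp]u^*$ in position $(3,2)$, where $|t|=\eps$. The middle part of $P+E$ is the $(d+1)\times(d+2)$ pencil
\[
S(z)=\begin{bmatrix}L(z)&b(z)\\ t[z,\mu^\perp]u^*&\ell(z)\end{bmatrix}.
\]
The matrix $S(z)$ is rank deficient only if its last row is a combination of the others. This requires
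\[
t[z,\mu^\perp]\,u^*x(z)=0,\qquad \ell(z)=t[z,\mu^\perp]\,u^*L(z)^\dagger b(z),
\]
where $\dagger$ denotes the pseudoinverse. The first equation fails at $z=\mu$. For $z\ne\mu$ we have $\ell(z)\neq0$, so the two equations force $u^*x(z)=0$. There are at most $d$ such points, and each excludes at most one value of $t$. We choose the argument of $t$ so that $S(z)$ has full rank everywhere. Then $S$ is equivalent to $L_{d+1}$.

\emph{The output.} The restriction of $P+E$ to $(\cU^+,\cV^+)$ has full row rank everywhere. It thus consists of $k$ right singular blocks whose indices sum to $M+1$. Its polynomial null vectors of degree at most $d$ are those of $P_-$, because $S$ has none. So it is the direct sum of $P_-$, acting on $\cU^-$, and one block $L_{d+1}$.

Since the $P_+(\zeta_j)$ are injective, the spaces~\eqref{eq:wong} of $P+E$ are those of this restriction. By~\eqref{eq:dims}, their dimensions increase by exactly $c_j$ for $j\le d+1$ and by $r_j$ for $j\le d$. Hence $\hU=\cU_{d+1}$, and this is a hyperplane of $\cU^+$ containing $\cU^-$. Let $e$ be its unit normal in $\cU^+$, written in the coordinates of $S$. The description of $\cU_{d+1}$ for the block $L_{d+1}$ gives a constant $\kappa$ with
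\begin{equation}\label{eq:kappa}
e^*\cof S(z)=\kappa\,p(z).
\end{equation}
Put $\phi=\|\Pi_\cU e\|$. Then $\phi\le\gap(\cU,\hU)$, and we may assume $\phi\le\rho/3$.

\emph{The estimate.} Expanding along the last row,
\[
\cof S(z)=\pm\ell(z)\begin{bmatrix}x(z)\\0\end{bmatrix}+t[z,\mu^\perp]\,q(z),\qquad
q=\cof\begin{bmatrix}L&b\\u^*&0\end{bmatrix}.
\]
The last entry of $q$ is $\pm u^*x$, and $\|q\|^2\le\det(LL^*+bb^*)\le\|x\|^2(1+\rho^{-2})$. At $z=\mu$, the last entry of $q$ thus has modulus $\|x(\mu)\|$, and the other entries have norm at most $\|x(\mu)\|/\rho$. Evaluating~\eqref{eq:kappa} at $\mu$ and at an arbitrary point $z$ gives
\begin{align*}
|\kappa|\,|p(\mu)|&\ge\eps\|x(\mu)\|\big(\sqrt{1-\phi^2}-\phi/\rho\big)\ge\tfrac12\eps\|x(\mu)\|,\\
|\kappa|\,|p(z)|&\le\|x(z)\|\big(\phi+\sqrt2\,\eps/\rho\big).
\end{align*}
Eliminating $\kappa$ completes the proof.
\end{proof}

The algorithm can therefore be stable only if $\Phi$ is nearly minimal at every eigenvalue. Two eigenvalues already make this an unlikely coincidence, whatever the function $\|x(z)\|$ is.

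\begin{theorem}\label{thm:stair}
Let $P$ have largest right minimal index $d\ge1$ and two eigenvalues at chordal distance $\chi_0>0$. Let $0<\delta<1$, and consider either of the following choices.
\begin{enumerate}
\item[a)] All expansion points equal one point drawn from $\nu$, and $K=\exp(\delta\chi_0(d+1))$.
\item[b)] The expansion points are drawn independently from $\nu$, and $K=\exp\big(\delta\chi_0\sqrt{(d+1)/2}\big)$.
\end{enumerate}
With probability at least $1-\delta$, for every $\eps>0$ there is a pencil $E$ with $\|E\|=\eps$ such that the output of the staircase algorithm on $P+E$ satisfies
\begin{equation}\label{eq:lower}
\gap(\cU,\hU)\ge\min\big\{\rho/3,\ \eps\,(K/2-\sqrt2/\rho)\big\}.
\end{equation}
The discarded entries form a pencil of norm at least $\theta\gap(\cU,\hU)-\eps$.
\end{theorem}

\begin{proof}
Let $\mu_1,\mu_2$ be the two eigenvalues. Then
\[
\log\frac{\Phi(\mu_1)}{\Phi(\mu_2)}=\log\frac{\|x(\mu_1)\|}{\|x(\mu_2)\|}+\sum_{j=1}^{d+1}h(\zeta_j),\qquad
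h(\zeta)=\log\frac{\chi(\zeta,\mu_2)}{\chi(\zeta,\mu_1)} .
\]
We apply Proposition~\ref{prop:amp} with $\{\mu,z\}=\{\mu_1,\mu_2\}$. It suffices to show that the left side lies in $(-\log K,\log K)$ with probability at most $\delta$.

After a unitary change of variables, $\mu_1=(1,0)$ and $\mu_2=(c,\chi_0)$ with $c=\sqrt{1-\chi_0^2}$. Then $h(\zeta)=\log|c-\chi_0\zeta_0/\zeta_1|$, where $\zeta_0,\zeta_1$ now denote the coordinates of $\zeta$. The quotient $\omega=\zeta_0/\zeta_1$ has density $\pi^{-1}(1+|\omega|^2)^{-2}$. So the density of $h$ at $\log s$ is
\[
\int_0^{2\pi}\frac{s^2\chi_0^2\,d\varphi}{\pi(1+s^2-2sc\cos\varphi)^2}
=\frac{2s^2\chi_0^2(1+s^2)}{\big((1+s^2)^2-4s^2c^2\big)^{3/2}}
\le\frac{2s^2}{\chi_0(1+s^2)^2}\le\frac1{2\chi_0}.
\]
In case a), the sum therefore has density at most $1/(2\chi_0(d+1))$. For b) we use~\cite[Thm.~1.2]{RV}: a sum of $m$ independent random variables with densities at most $D$ has density at most $D\sqrt{2/m}$. In both cases the interval has probability at most $\delta$.

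After the discarded entries are removed, the pencil maps $\hU$ into a space of dimension $\dim\hU-k$. The last claim thus follows from Proposition~\ref{prop:pert}.
\end{proof}

This does not contradict the backward stability of the staircase algorithm. With a small tolerance, it returns the structure of a nearby pencil, but not the structure of $P$. With a tolerance large enough to return the structure of $P$, the backward error is large.

\begin{remark}
To first order, most perturbations are amplified exponentially. With the rank decisions fixed, $\Pi_{\hU}$ is a real analytic function of $E$ near $0$, because each step separates zero singular values from nonzero ones. By~\eqref{eq:lower}, its derivative has norm at least $K/2-\sqrt2/\rho$. A uniformly random direction of unit Frobenius norm has a component $\Omega(\delta/n)$ along the worst direction with probability $1-\delta$. So the instability persists in the weak sense of~\cite{LN}.
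\end{remark}

\section{A randomized method based on weighted null vectors}\label{sec:method}

Theorem~\ref{thm:stair} indicates that the points at which null vectors are computed must be adapted to the pencil. We obtain such points from a random projection whose order is one \emph{less} than the normal rank.

The input is $\tP=P+E=z_0\widetilde A-z_1\widetilde B$, where $E$ is arbitrary with $\|E\|\le\eps\le1/2$. We assume that $\tP(z)$ has rank at least $n-1$ for all $z$. This holds almost surely after adding a random pencil of norm at most $\eps$ that has a density, which at most doubles $\eps$. For a failure probability $\delta\in(0,1)$, put
\[
\Lambda=n\log(2/\eps)/\delta,\qquad \tau=\Lambda^{C_0}\eps,
\]
where $C_0$ is a sufficiently large absolute constant. Gaussian matrices have independent standard complex normal entries. Each occurrence of $g$ below is a new uniformly random unit vector in $\CC^n$.

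\medskip\noindent{\bf Procedure Sample$(j)$.}
\begin{enumerate}
\item Draw Gaussian $n\times(j-1)$ matrices $\Omega_1,\Omega_2$. The \emph{nodes} are the $j-1$ eigenvalues of $\Omega_1^*\tP\Omega_2$ and two independent points drawn from $\nu$.
\item Draw independent uniformly distributed $n\times j$ matrices $U,V$ with orthonormal columns. Reduce $U^*\tP V$ to Hessenberg-triangular form, so that $X_a=V(U^*\tP(a)V)^{-1}U^*$ can be applied to a vector in $O(n^2)$ operations.
\item For every node $a$, compute $\gamma_a=1/\|X_ag\|$.
\end{enumerate}

\noindent{\bf Algorithm 1: Reduction of a singular pencil by weighted null vectors.}\\
{\bf Input:} $\tP$, $\eps$, $\delta$. {\bf Output:} normal rank $r$, partitioned unitary matrices $\widehat Q,\widehat Z$.
\begin{enumerate}
\item Use bisection to find the largest $j<n$ for which Sample$(j)$ yields $\max_a\gamma_a>\tau$. Call it $r$, and put $k=n-r$.
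\item Run Sample$(r)$ afresh and let $F_a=\gamma_a(I-X_a\tP(a))$. Start with $H=\eps^2I$ and an empty matrix $Y$. For each node $a$, repeat the following until $\beta\le1$: compute $y=F_ag$ and $\beta=y^*H^{-1}y$, append $y$ to $Y$, and add $yy^*$ to $H$.
\item Let $\hU$ be spanned by the left singular vectors of $Y$ with singular values above $\tau$. Let $\hV$ be spanned by the $\dim\hU-k$ leading left singular vectors of $[\widetilde A\Pi_{\hU}\ \ \widetilde B\Pi_{\hU}]$.
\item Apply steps 2 and 3 to $z_0\widetilde A^*-z_1\widetilde B^*$ to obtain $\hU_L$ and $\hV_L$.
\item Form $\widehat Z=[Z_1\ Z_2\ Z_3]$, where $Z_1$ spans $\hU$ and $Z_3$ spans $(I-\Pi_{\hU})\hV_L$. Form $\widehat Q=[Q_1\ Q_2\ Q_3]$, where $Q_1$ spans $\hV$ and $Q_3$ spans $(I-\Pi_{\hV})\hU_L$.
\end{enumerate}

\begin{theorem}\label{thm:alg}
There is an absolute constant $C$ such that the following holds with probability at least $1-\delta$ whenever $\eps\le\theta^2/\Lambda^C$.
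\begin{enumerate}
\item[a)] Algorithm 1 returns the normal rank of $P$ and the block sizes of~\eqref{eq:guptri}.
\item[b)] Both $\gap(\cU,\hU)$ and $\gap(\cU_L,\hU_L)$ are at most $\Lambda^C\eps/\theta$.
\item[c)] There is an exact reduction~\eqref{eq:guptri} of $P$ with $\|\widehat Q^*\tP\widehat Z-Q^*PZ\|\le\Lambda^C\eps/\theta^2$. In particular, $Q_2^*\tP Z_2$ is this close to the regular part $R$.
\item[d)] The cost is $O(n^3\log(n/\delta\eps))$ operations, plus $O(\log n)$ eigenvalue computations and $O(1)$ singular value decompositions of order at most $n$.
\end{enumerate}
\end{theorem}

\section{Probabilistic analysis}\label{sec:analysis}

We write $a\lesssim b$ if $a\le\Lambda^cb$ for an absolute constant $c$. An event holds \emph{with high probability} (w.h.p.) if its failure probability can be made smaller than any fixed power of $1/\Lambda$ by increasing these constants. Since $\Lambda\ge\max\{2,n,1/\delta\}$, union bounds over $\Lambda^{O(1)}$ such events are harmless.

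\subsection{Preliminary results}

Let $\Gamma_i$ denote independent Gamma variables with shape $i$ and scale $1$. By the Bartlett decomposition, a Gaussian $q\times q'$ matrix $G$ with $q'\le q$ has $\det(G^*G)\sim\Gamma_q\Gamma_{q-1}\cdots\Gamma_{q-q'+1}$. We also use
\begin{equation}\label{eq:basic}
\PP(\sigma_{\min}(G)\le t)\le qt^2\quad(q'=q),\qquad \PP(|v^*g|\le t)\le nt^2\quad(\|v\|=1).
\end{equation}
The first bound is from~\cite{Ed}. The second holds because $|v^*g|^2\sim{\rm Beta}(1,n-1)$.

\begin{lemma}\label{lem:proj}
In Sample$(j)$, condition on the nodes. For a fixed $n\times j$ matrix $W$ with orthonormal columns, $\sigma_{\min}(W^*V)\gtrsim1$ w.h.p. Moreover, w.h.p.\ every node satisfies
\[
\sigma_j(\tP(a))\lesssim\|X_a\|^{-1}\le\gamma_a\lesssim\|X_a\|^{-1}\le\sigma_j(\tP(a)).
\]
\end{lemma}

\begin{proof}
Generate $V$ by orthonormalizing a Gaussian matrix $G$. Then $\sigma_{\min}(W^*V)\ge\sigma_{\min}(W^*G)/\|G\|$, and~\eqref{eq:basic} gives the first claim. Apply it to the leading right singular vectors of $\tP(a)$, and then, with $U$ in place of $V$, to a basis of the range of $\tP(a)V$. This shows that $\|X_a\|^{-1}=\sigma_{\min}(U^*\tP(a)V)\gtrsim\sigma_j(\tP(a))$. The last inequality is interlacing. The bounds on $\gamma_a$ follow from~\eqref{eq:basic}.
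\end{proof}

Fix $1\le j<n$ and put $q=j-1$. Write $\sigma_i=\sigma_i(\tP(z))\le2$, and let $e_i=e_i(z)$ be the $i$th elementary symmetric function of $\sigma_1^2,\dots,\sigma_n^2$. By our rank assumption, $\sigma_j>0$ everywhere. Every $j$-subset of indices contains an index $\ge j$, and every $q$-subset misses an index $\le j$. Hence
\begin{equation}\label{eq:ratio}
\sigma_j^2/j\le e_j/e_q\le n\sigma_j^2 .
\end{equation}
The first $q$ nodes are the zeros of the form $s(z)=\det(\Omega_1^*\tP(z)\Omega_2)/q!$.

\begin{lemma}\label{lem:det}
For every point $z$ and every $\eta>0$,
\[
\EE|s(z)|^4\le j^2e_q^2,\qquad
\PP(|s(z)|\le\eta)\le\eta^2\,n^3\big(1+2\log(2/\sigma_j)\big)/e_q .
\]
\end{lemma}

\begin{proof}
For $q=0$ we have $s=e_q=1$ and there is nothing to prove. Let $q\ge1$. By unitary invariance, assume that $\Sigma=\tP(z)^*\tP(z)$ is diagonal. Given $\Omega_2$, the variable $|q!\,s(z)|^2$ is distributed as $D\,\Gamma_1\cdots\Gamma_q$, where
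\[
D=\det(\Omega_2^*\Sigma\Omega_2)=\sum_{|I|=q}\sigma_I^2\,|\det\Omega_I|^2 .
\]
Here $\sigma_I=\prod_{i\in I}\sigma_i$, and $\Omega_I$ consists of the rows of $\Omega_2$ indexed by $I$. So $D/e_q$ is a convex combination of variables distributed as $\Gamma_1\cdots\Gamma_q$. This product has second moment $q!\,(q+1)!$, and Jensen's inequality gives the first bound.

Since $\EE\,\Gamma_i^{-1}=1/(i-1)$ and $\PP(\Gamma_1\le t)\le t$, we have $\PP(\Gamma_1\cdots\Gamma_q\le t)\le t/(q-1)!$. Therefore
\begin{equation}\label{eq:smallball}
\PP(|s(z)|\le\eta)\le\eta^2\,q!^2\,\EE[D^{-1}]/(q-1)! .
\end{equation}
Write $\Omega_2=[\Omega'\ v]$. Then $D=D'\,v^*\Sigma'v$, where $D'=\det(\Omega'^*\Sigma\Omega')$ and $\Sigma'\succeq0$ arises from $\Sigma$ by subtracting a positive semidefinite matrix of rank $q-1$ that depends only on $\Omega'$. The two largest eigenvalues of $\Sigma'$ satisfy $4\ge\lambda_1\ge\lambda_2\ge\sigma_j^2$ and $\lambda_1\ge\tr\Sigma'/n$. Thus
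\[
\EE_v\frac1{v^*\Sigma'v}\le\int_0^\infty\frac{dt}{(1+\lambda_1t)(1+\lambda_2t)}
\le\frac{1+\log(\lambda_1/\lambda_2)}{\lambda_1}
\le\frac{n(1+2\log(2/\sigma_j))}{\tr\Sigma'} .
\]
Now $D'\tr\Sigma'=\EE_vD=\sum_I\sigma_I^2\det(\Omega_I'^*\Omega_I')$, and each of these determinants is distributed as $\Gamma_2\cdots\Gamma_q$. Jensen's inequality gives $\EE[(D'\tr\Sigma')^{-1}]\le1/((q-1)!\,e_q)$. Inserting both estimates into~\eqref{eq:smallball} proves the second bound.
\end{proof}

\subsection{The nodes form a sampling set}

The following proposition is the key step. It says that $j+1$ nodes suffice, however rapidly the singular vectors of $\tP(z)$ vary.

\begin{proposition}\label{prop:sample}
W.h.p., the nodes of Sample$(j)$ have the following property. For every vector-valued form $f$ of degree $j$ with $\|f(z)\|^2\le e_j(z)$ for all $z$, the function $h=\|f\|/\sqrt{e_q}$ satisfies
\[
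\int h\,d\nu\lesssim\max_ah(a)+\eps .
\]
\end{proposition}

\begin{proof}
Put $\omega=\min\{1,\sigma_j/\eps\}$ and $B_0=n^3(1+2\log(2/\eps))$. The function $\sigma^2(1+2\log(2/\sigma))$ increases on $(0,2]$, so Lemma~\ref{lem:det} implies
\begin{equation}\label{eq:sb}
\omega(z)^2e_q(z)\,\PP(|s(z)|\le\eta)\le B_0\eta^2 .
\end{equation}
At a zero $a$ of a form $s$, let $|Ds(a)|=\lim_{z\to a}|s(z)|/\chi(z,a)$. Near $a$, the set $\{|s|\le\eta\}$ has measure $(1+o(1))\eta^2/|Ds(a)|^2$ if the zero is simple, and measure of larger order than $\eta^2$ otherwise. By Fatou's lemma and~\eqref{eq:sb},
\[
\EE\sum_{s(a)=0}\frac{\omega(a)^2e_q(a)}{|Ds(a)|^2}
\le\liminf_{\eta\to0}\eta^{-2}\int\omega^2e_q\,\PP(|s|\le\eta)\,d\nu\le B_0 .
\]
So the zeros are almost surely simple, and w.h.p.\ each satisfies $|Ds|\gtrsim\omega\sqrt{e_q}$.

Let $b_1,b_2$ be the two additional nodes. W.h.p.\ they have distance $\gtrsim1$ from each other and from the zeros of $s$, and by~\eqref{eq:sb} they satisfy $|s|\gtrsim\omega\sqrt{e_q}$. Hence the form $\hat s(z)=s(z)[z,b_1][z,b_2]$, of degree $j+1$, satisfies $|D\hat s(a)|\gtrsim\omega(a)\sqrt{e_q(a)}$ at all nodes. By Lemma~\ref{lem:det} and Markov's inequality, we also have $\|s/\sqrt{e_q}\|_{L^4(\nu)}\lesssim1$ w.h.p. None of these events involves $f$.

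The Lagrange formula $f(z)=\sum_af(a)\prod_{a'\ne a}[z,a']/[a,a']$ and the bound $|\hat s|\le|s|$ give
\[
\frac{\|f(z)\|}{|s(z)|}\le\sum_a\frac{\|f(a)\|}{|D\hat s(a)|\,\chi(z,a)}\lesssim\sum_a\frac{h(a)/\omega(a)}{\chi(z,a)} .
\]
By~\eqref{eq:ratio}, $h\le\sqrt n\,\sigma_j$, and therefore $h/\omega\le h+\sqrt n\,\eps$. Finally, $\int\chi(z,a)^{-4/3}d\nu(z)=3$. H\"older's inequality with exponents $4/3$ and $4$, applied to $h=(\|f\|/|s|)\,(|s|/\sqrt{e_q})$, completes the proof.
\end{proof}

\begin{lemma}\label{lem:gw}
W.h.p., the nodes of Sample$(r)$ satisfy $\theta_R\lesssim\max_ag_w(a)+\eps$ for all unit vectors $w\in\cU$.
\end{lemma}

\begin{proof}
Let $f_w(z)$ list the minors of order $r+1$ of $\left[\begin{smallmatrix}\tP(z)\\w^*\end{smallmatrix}\right]$ that involve the last row. This is a form of degree $r$. If $v_i$ are the right singular vectors of $\tP(z)$, the Cauchy--Binet formula gives
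\[
\|f_w\|^2=\sum_i|v_i^*w|^2e_r^{(i)}\le e_r,
\]
where $e_r^{(i)}$ is $e_r$ with $\sigma_i$ omitted. We estimate the weights $e_r^{(i)}/e_{r-1}$, using that $\sigma_i\le\eps$ for $i>r$.

For $i\le r$, every $r$-subset avoiding $i$ contains an index above $r$, so the weight is at most $n\eps^2$. For $i>r$, it is at most $n\sigma_r^2$ by~\eqref{eq:ratio}, and we claim that it is at least $\sigma_r^2/r^2$. Indeed, take an $(r-1)$-subset $J$, remove $i$ if it is present, and complete the set to an $r$-subset $I$ by indices $\le r$. Then $\sigma_I\ge\sigma_J\sigma_r$, and each $I$ arises at most $r+\binom r2\le r^2$ times.

Let $\widetilde\Pi$ project onto $v_{r+1},\dots,v_n$. Put $\tilde g_w=\sigma_r\|\widetilde\Pi w\|$ and $h_w=\|f_w\|/\sqrt{e_{r-1}}$. We have shown that
\[
\tilde g_w/r\le h_w\le\sqrt n\,(\tilde g_w+\eps).
\]
By~\eqref{eq:wedin}, $\sigma_r\|\widetilde\Pi-\Pi\|\le\eps$, and hence $|\tilde g_w-g_w|\le2\eps$. Now apply Proposition~\ref{prop:sample} to $f_w$ and recall~\eqref{eq:theta}.
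\end{proof}

\subsection{Proof of Theorem~\ref{thm:alg}}

All statements below hold w.h.p. We choose $C_0$ larger than the exponents in the upper bounds $\lesssim\eps$, and then choose $C$ sufficiently large.

\emph{The normal rank.} If $j>r$, then $\gamma_a\lesssim\sigma_j(\tP(a))\le\eps$ by Lemma~\ref{lem:proj}, so the test in step 1 fails. If $j\le r$, apply Proposition~\ref{prop:sample} to the vector of all $j\times j$ minors of $\tP$, whose squared norm is $e_j$. With~\eqref{eq:ratio} and Lemma~\ref{lem:proj} we get
\[
\theta-\eps\le\int\sigma_j(\tP(z))\,d\nu\lesssim\max_a\gamma_a+\eps,
\]
so the test succeeds. Thus bisection finds $r$.

\emph{The matrices $F_a$.} Let $W$ be an orthonormal basis of $\ker\Pi(a)$, and let $K_a=I-V(W^*V)^{-1}W^*$. This is the projector onto $\cU\cap\ker P(a)$ along the range of $V$, and $\|K_a\|\lesssim1$ by Lemma~\ref{lem:proj}. Since $(I-X_a\tP(a))V=0$,
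\[
I-X_a\tP(a)=(I-X_a\tP(a))K_a=K_a-X_aE(a)K_a .
\]
The matrix $F_a^0=\gamma_aK_a$ has its range in $\cU$. As $\gamma_a\|X_a\|\lesssim1$, we obtain
\begin{equation}\label{eq:noise}
\|F_a-F_a^0\|\lesssim\eps,\qquad\|F_a\|\lesssim1 .
\end{equation}
From $K_a\Pi(a)=\Pi(a)$ it follows that $\|K_a^*w\|\ge\|\Pi(a)w\|$. Together with Lemma~\ref{lem:proj}, this gives $g_w(a)\lesssim\|F_a^*w\|+\eps$. By Lemma~\ref{lem:gw},
\begin{equation}\label{eq:signal}
\theta\lesssim\max_a\|F_a^*w\|+\eps\qquad\text{for all unit }w\in\cU .
\end{equation}

\emph{The loop in step 2.} Every draw with $\beta>1$ at least doubles $\det H$, and at most $r+1\le n$ draws have $\beta\le1$. After $T$ draws, therefore,
\[
2^{T-n}\eps^{2n}\le\det H\le\big(\eps^2+T\max_a\|F_a\|^2\big)^n .
\]
Hence $T=O(n\log(\Lambda/\eps))$. By~\eqref{eq:basic}, conditionally on the past, a draw with $\|H^{-1/2}F_a\|>t$ gives $\beta\le1$ with probability at most $n/t^2$. A union bound over the draws shows that $\|H^{-1/2}F_a\|\lesssim1$ when the loop leaves the node $a$. Since $H$ only increases and ends as $\eps^2I+YY^*$,
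\begin{equation}\label{eq:online}
\|F_a^*w\|\lesssim\|Y^*w\|+\eps\qquad\text{for all nodes $a$ and unit vectors $w$.}
\end{equation}

\emph{The subspaces.} Let $Y^0$ be obtained from $Y$ by replacing each column $F_ag$ with $F_a^0g$. Its range lies in $\cU$, and $\|Y-Y^0\|\lesssim\eps$ by~\eqref{eq:noise}. By~\eqref{eq:signal}, \eqref{eq:online} and the assumption on $\eps$, the matrix $Y^0$ has rank $M+k$ and $\sigma_{M+k}(Y^0)\gtrsim\theta$. So exactly $M+k$ singular values of $Y$ exceed $\tau$, and
\[
\gap(\cU,\hU)\le\frac{\|(I-\Pi_{\hU})Y^0\|}{\sigma_{M+k}(Y^0)}\le\frac{2\|Y-Y^0\|}{\sigma_{M+k}(Y^0)}\lesssim\frac\eps\theta .
\]
The same argument applies on the left. This proves a) and b).

\emph{The reduction.} The matrix $[A\Pi_\cU\ \ B\Pi_\cU]$ has range $\cV$. Its $M$th singular value is at least $\rho$, and $\rho\ge\theta$ by Proposition~\ref{prop:pert}. The matrix in step 3 differs from it by $\lesssim\eps/\theta$. As above, $\gap(\cV,\hV)\lesssim\eps/\theta^2$, and similarly for $\cV_L$.

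Let $\eta\lesssim\eps/\theta^2$ be the largest of the four gaps; it is small by assumption. Since $\cU\perp\cV_L$ and $\cV\perp\cU_L$, the range of each block of $\widehat Z$ and $\widehat Q$ is within $O(\eta)$ of the range of the corresponding block in~\eqref{eq:guptri}. We may choose the orthonormal bases within these blocks so that $\|\widehat Z-Z\|$ and $\|\widehat Q-Q\|$ are $O(\eta)$. This proves c).

\emph{The cost.} Sample is called $O(\log n)$ times. Each call needs one eigenvalue computation and $O(n^3)$ further operations. Each draw in step 2 costs $O(n^2)$, including the update of a triangular factor of $H$. A QR factorization reduces the remaining singular value decompositions to order $n$. This proves d). \qed

\section{Examples}\label{sec:examples}

\begin{example}
For some well-conditioned pencils, \emph{every} expansion point is bad. Let $L(z)$ be the $d\times(d+1)$ bidiagonal pencil with entries
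\[
L_{ii}=-z_1\sqrt{(d+1-i)/d},\qquad L_{i,i+1}=z_0\sqrt{i/d}.
\]
It represents $d^{-1/2}(z_0\partial_y-z_1\partial_x)$ on forms of degree $d$ in $x,y$, in the basis $x^{d-i}y^i/\sqrt{(d-i)!\,i!}$. The inner product that makes this basis orthonormal is unitarily invariant. So the singular values of $L(z)$ are $\sqrt{i/d}$, $i=1,\dots,d$, for every $z$.

Let $P$ be ${\rm diag}(L,z_0,z_1)$ with a zero row appended. Then $\rho=d^{-1/2}$, and Proposition~\ref{prop:theta} gives $\theta=\Omega(d^{-5/2})$. Let $\zeta$ be any expansion point other than the eigenvalues $0$ and $\infty$. One eigenvalue $\mu$ has $\chi(\mu,\zeta)\le2^{-1/2}$. As $\|x(z)\|$ is constant, $\Phi(\mu)/\Phi(\zeta^\perp)\ge2^{(d+1)/2}$. Thus~\eqref{eq:lower} holds with $K=2^{(d+1)/2}$.
\end{example}

\begin{example}\label{ex:gauss}
Fix block sizes in~\eqref{eq:guptri} with $M\ge1$ and with $R$ of order $m\ge2$. Let $P_0$ have independent Gaussian coefficients in the six blocks on and above the diagonal, and let $P=P_0/\|P_0\|$. Fix any expansion point $\zeta$, such as $0$ or $\infty$. We claim that, with probability at least $1-\delta$,
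\[
\rho\ge\theta\ge(\delta/n)^{O(1)},\qquad\text{and~\eqref{eq:lower} holds with }K=\exp\big(\delta^{3/2}M/(12k)\big).
\]

For fixed $z$, the blocks of $P_0(z)$ are Gaussian matrices. In the first diagonal block, the squared distance of a row from the span of the other rows is distributed as $\Gamma_{k+1}$. The reciprocals of these squared distances sum to at least $\sigma_M^{-2}$, so $\PP(\sigma_M\le t)\le n^3t^4/2$. If $\|P_0\|\le B_1$ and $\min_z\sigma_M\le t\le B_1$, then $\sigma_M\le2t$ on a disc of measure $t^2/(4B_1^2)$. By Markov's inequality, this has probability at most $32n^3B_1^2t^2$. The last diagonal block is analogous. For the middle block, \eqref{eq:basic} gives $\EE\,\nu\{\sigma_{\min}<t\}\le nt^2$. Since $\EE\|P_0\|^2\le2n^2$, Proposition~\ref{prop:theta} yields the bound on $\theta$ with probability $1-\delta/2$.

The eigenvalues of $R$ form the spherical ensemble~\cite{Kri}, whose two-point function with respect to $\nu\times\nu$ is at most $m^2$. So the probability that all their mutual distances are at most $\sqrt{\delta/8}$ does not exceed $\delta/4$. The law of $P$ is invariant under unitary changes of $z$, so a fixed $\zeta$ behaves like a random one. Theorem~\ref{thm:stair}a), with $\delta/4$ in place of $\delta$ and with $d\ge M/k$, gives the second assertion.

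Now let $\delta$ be fixed, $k=1$, and $M$ proportional to $n$. To guarantee an error below $\rho/3$, the staircase algorithm needs $\eps\le e^{-\Omega(n)}$. By Theorem~\ref{thm:alg}, Algorithm 1 needs only $\eps\le n^{-O(1)}$.
\end{example}

\section{Conclusions}

On every singular pencil with two separated eigenvalues, and for most expansion points, the staircase algorithm amplifies perturbations exponentially in the largest right minimal index. Null vectors sampled at the eigenvalues of a random projection avoid this. They determine the normal rank, the reducing subspaces and the regular part with polynomial error amplification at nearly cubic cost.

The results have limits. Algorithm 1 returns the sums of the minimal indices, but not the individual indices. Its guarantee becomes weak when the pseudospectrum of the regular part is large. We have not optimized the exponent $C$, and we have neither analyzed roundoff errors inside the algorithm nor tested an implementation. The lower bound does not cover pencils without eigenvalues.

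\end{document}
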